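\documentclass[onecolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\op}[2]{|#1\rangle\langle #2|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\openone}

\begin{document}

\title{All-Versus-Nothing Steering in Arbitrary Dimensions and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{The all-versus-nothing proof of Chen et al.\ shows that two entangled qubits are steerable with two settings if one measurement prepares two different pure states. Here we extend this type of argument to mixed conditional states in all finite dimensions, and we find its limits. Suppose that Alice's rank-one outcomes prepare states of rank at most $s$, with $s$ below the rank of Bob's state. Then almost any $s+1$ projective measurements give a contradiction without inequalities. The number $s+1$ is optimal, and for all other states no fixed number of settings survives all local filters. In the converse direction, every separable state of full rank is surrounded by states that have local-hidden-state models for all generalized measurements. White noise therefore destroys steering strictly before it destroys entanglement, for every entangled state. If one party holds a qubit, a separable state is a limit of steerable states exactly when its kernel contains a product vector. Finally, almost all states of rank $r$ and local ranks $m,n$ are steerable if and only if $r\le m+n-2$.}

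\vspace{8pt}

Einstein-Podolsky-Rosen steering \cite{EPR,Sch} is the failure of every local-hidden-state (LHS) model for the states that Alice's measurements prepare for Bob \cite{WJD}. It requires entanglement, but some entangled states have LHS models \cite{Werner,Barrett,Quintino}. It is therefore natural to ask when entanglement alone, however weak, forces steering.

Chen et al.\ \cite{Chen} gave an answer for two qubits by an all-versus-nothing (AVN) argument. If one projective measurement prepares two different pure states, every entangled state is steerable with two settings. The argument was later extended to larger systems with pure conditional states \cite{Sharp,NL,Liu}, and Ref.~\cite{Liu} asks what happens when all conditional states are mixed.

The strongest recent results allow unlimited settings. Song and Bae \cite{SB1} showed that one pure conditional state suffices for two qubits. Zhang and Chen \cite{ZC1} showed in any dimension that a product vector in the kernel of the state, together with one nonzero coherence, implies steering. They deduced that Alice can steer with every entangled state of rank $r\le1+\lfloor(m-1)/(n-1)\rfloor$, where $m$ and $n$ are her and Bob's local ranks \cite{ZC2}, and they have since posted a sharp rank theorem \cite{ZC3}. Song and Bae \cite{SB2} proved that, without such a coherence, each party can switch off its steering by an invertible local filter.

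Two questions remain. The number of settings in these criteria is not bounded by the dimension, so when does a proof with few settings exist? And, with no filter applied, can steering begin at the very onset of entanglement if no pair of outcomes is impossible? Theorem~1 below characterizes the states for which a fixed number of settings works behind every filter, and gives the optimal bound. Theorem~2 answers the second question in the negative for three broad classes, including all states of full rank. Theorem~3 draws the consequences for the rank.

\vspace{12pt}\noindent{\bf Results}\vspace{8pt}

\noindent\textbf{Steering without inequalities in any dimension.}
Let $\rho$ be a state on $\mathbb C^m\otimes\mathbb C^n$, with $m,n\ge2$. For an operator $H$ on this space and an effect $E$ of Alice, write
\[
H[E]=\tr_A[(E\otimes\id)H],\qquad \sigma(a)=\rho[\op aa]=\bra a\rho\ket a .
\]
Alice's settings are positive operator-valued measures (POVMs) $\{E_{e|x}\}_e$ with finitely many outcomes. An LHS model consists of unnormalized states $\tau_\xi\ge0$ and response probabilities such that
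\begin{equation}\label{lhs}
\rho[E_{e|x}]=\sum_\xi p(e|x,\xi)\,\tau_\xi ,
\end{equation}
where the sum may be an integral. For finitely many settings one may take $\xi$ to be the string of answers $\xi_x$. We call $\rho$ \emph{unsteerable} from Alice to Bob if one model covers all POVMs. An invertible filter on Bob's side acts on the $\tau_\xi$ and does not affect the existence of a model \cite{Quintino}. A \emph{null product vector} is a nonzero $a\otimes b$ with $\rho\ket{a,b}=0$. It describes a pair of outcomes that never occur together.

The argument of Ref.~\cite{Chen} takes the following form in any dimension (see Ref.~\cite{NL} for pure conditional states). Suppose that a basis $\{\ket e\}$ prepares states with linearly independent supports $V_e$. A filter of Bob makes these supports orthogonal. Each hidden state lies in one $V_e$, so an LHS model makes all conditional states block diagonal. But the $(V_e,V_f)$ block of $\sigma(\ket e+\ket f)$ is the whole operator $\bra e\rho\ket f$. Either all these operators vanish for $e\ne f$, and $\rho$ is separable, or two settings prove steering.

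This requires a special basis. Our first theorem needs neither a special basis nor independent supports.

\vspace{6pt}\noindent\textbf{Theorem 1.} \emph{Let $\rho$ have invertible marginals, and let $s=\max_a\operatorname{rank}\sigma(a)$.}

\emph{(a) If $s<n$, then almost every choice of $s+1$ orthonormal bases gives an AVN proof that Alice can steer. The same holds after any invertible filter of Alice.}

\emph{(b) For every $s\ge1$ there is such a state for which any $s$ POVMs of Alice have an LHS model.}

\emph{(c) If $s=n$, then for every $L$ there is an invertible filter of Alice after which any $L$ POVMs have an LHS model.}
\vspace{6pt}

The contradiction in (a) arises as follows. Let $a_{e|x}$ be the basis vectors and let $\Pi_{e|x}$ project onto $\ker\sigma(a_{e|x})$. Bob never finds $\Pi_{e|x}$ when Alice reports $e$ for setting $x$. A hidden state with answers $\xi$ must therefore vanish on the ranges of all $\Pi_{\xi_x|x}$. Lemma~1 in Methods shows that these ranges span one and the same subspace $Z\ne0$ for every string $\xi$. So an LHS model predicts that Bob never finds his system in $Z$. Quantum theory predicts that he sometimes does, because $\rho_B>0$. If $Z=\mathbb C^n$, he always does.

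The rank $r$ of $\rho$ is at least $s$. Hence \emph{every state with $r<n$ is steerable with $r+1$ random projective measurements}, whatever $m$ is. For pure entangled states this gives the familiar two settings. For rank two and $n\ge3$ it gives three. Parts (a) and (c) together say that a fixed number of settings works behind every filter if and only if $s<n$. This is the finite-setting counterpart of the theorem of Ref.~\cite{SB2}.

\vspace{8pt}\noindent\textbf{Steering inequalities.}
The AVN proof tolerates noise. Let $\Pi_Z$ project onto $Z$. There are finitely many strings, so some $\mu>0$ satisfies $\sum_x\Pi_{\xi_x|x}\ge\mu\Pi_Z$ for all of them. Every LHS model then obeys
\begin{equation}
\sum_{x,e}\big\langle \op{a_{e|x}}{a_{e|x}}\otimes\Pi_{e|x}\big\rangle\ \ge\ \mu\,\langle\id\otimes\Pi_Z\rangle .
\end{equation}
For $\rho$ the left side is zero and the right side is positive.

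We also need the criterion of Refs.~\cite{ZC1,SB1}: $\rho$ is steerable in both directions if
\begin{equation}\label{crit}
\rho\ket{a,b}=0\quad\text{and}\quad c=\bra{a,b'}\rho\ket{a',b}\ne0
\end{equation}
for some vectors $a,a',b,b'$. Here is a form with finitely many settings. Components of $a'$ along $a$, and of $b'$ along $b$, do not contribute to $c$, so we take both pairs orthonormal. We choose phases so that $c>0$ and $\operatorname{Re}\bra{a',b'}\rho\ket{a',b}\ge0$. This is possible because reversing the signs of both $a'$ and $b'$ keeps $c$ and reverses the second number. Positivity of $\rho$ gives $q=\bra{a',b}\rho\ket{a',b}>0$. Let $P_k$ project onto $a+2^{-k}a'$, and put $g_k=2^kc/q$. Lemma~2 shows that LHS models for the settings $\{P_k,\id-P_k\}$ obey
\begin{equation}\label{ladder}
S_L=\sum_{k=1}^L\Big\langle P_k\otimes\big[g_k(\op b{b'}+\op{b'}b)-g_k^2\op bb\big]\Big\rangle\le3 ,
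\end{equation}
whereas $\rho$ gives $S_L\ge(L-\tfrac13)c^2/q$. Exchanging the parties only conjugates $c$ in Eq.~(\ref{crit}), so Bob can steer as well.

\vspace{8pt}\noindent\textbf{Where steering meets separability.}
All the arguments above rest on null product vectors. The next theorem shows that these are needed if arbitrarily weak entanglement is to be steerable.

\vspace{6pt}\noindent\textbf{Theorem 2.} \emph{Let $\rho_0$ be a separable state on $\mathbb C^m\otimes\mathbb C^n$.}

\emph{(a) If $\rho_0$ has a null product vector, it is a limit of states that are steerable in both directions.}

\emph{(b) Suppose that it has none, and that one of the following holds:}
\begin{itemize}
\item[(i)] \emph{$\rho_0$ has full rank;}
\item[(ii)] \emph{$m=2$ or $n=2$;}
\item[(iii)] \emph{$\rho_0$ is a finite mixture of product vectors $a_i\otimes b_i$ with $\langle a_i|a_j\rangle\ne0$ for all $i,j$.}
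\end{itemize}
\emph{Then all states in a neighborhood of $\rho_0$ are unsteerable from Alice to Bob, for all POVMs. In case (i) the neighborhood contains the operator-norm ball of radius $\lambda^4/C$, where $\lambda$ is the least eigenvalue of $\rho_0$ and $C$ depends only on $m$ and $n$.}
\vspace{6pt}

Conditions (i) and (ii) are symmetric in the parties, so there the conclusion holds in both directions. For a qubit and any second system, the theorem is a complete characterization: a separable state is a limit of steerable states if and only if it has a null product vector.

\vspace{6pt}\noindent\textbf{Corollary.} \emph{Let $\rho$ be any entangled state and $\omega$ any separable state of full rank, such as white noise. Put $\rho_p=p\rho+(1-p)\omega$. There are $p_1<p_2$ such that $\rho_p$ is entangled exactly for $p>p_1$, and is unsteerable in both directions for all $p\le p_2$. In particular, $\rho_p$ is entangled and Bell local for all POVMs when $p_1<p\le p_2$.}
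\vspace{6pt}

Indeed, the separable states form a closed convex set, so $\rho_p$ is separable on an interval $[0,p_1]$ with $p_1<1$. The state $\rho_{p_1}\ge(1-p_1)\omega$ has full rank, and Theorem~2 applies to it.

Such a gap was known for particular families \cite{Werner,Barrett,WJD}, and the two-qubit steering boundary has been studied in detail \cite{NNG,ZC4}. Almeida et al.\ \cite{Almeida} found an amount of white noise that makes every state local, but their bound does not compare the two thresholds of a given state. The models of Ref.~\cite{SB2} apply after a strong filter has changed the state. To our knowledge, a strict gap for every entangled state in every dimension is new.

\vspace{8pt}\noindent\textbf{The AVN proof and the rank of the state.}
Null product vectors are unavoidable at low rank and are generically absent at high rank. This leads to exact thresholds.

\vspace{6pt}\noindent\textbf{Theorem 3.} \emph{Consider states of rank $r$ on $\mathbb C^m\otimes\mathbb C^n$ with invertible marginals.}

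\emph{(a) If $r\le\max(m,n)$, every entangled state is steerable in both directions. This fails at $r=\max(m,n)+1$.}

\emph{(b) If $r\le m+n-2$, then among the states with any given support, all those outside a proper linear subspace are steerable in both directions.}

\emph{(c) If $m+n-1\le r\le mn$, a nonempty relatively open set of the states of rank $r$ is entangled and unsteerable in both directions.}
\vspace{6pt}

The states of Ref.~\cite{Chen} have rank at most two and fall under (a). We claim no priority for (a). We have not had access to the text of Ref.~\cite{ZC3}, and its title suggests that it contains this statement. We include a short proof to complete the picture. Part (b) is a direct use of Eq.~(\ref{crit}). Individual unsteerable states of the ranks in (c) also follow from Ref.~\cite{SB2}. Theorem~2 shows that they fill an open set, so that ``almost all states are steerable'' holds up to rank $m+n-2$ and for no higher rank.

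\vspace{12pt}\noindent{\bf Discussions}\vspace{8pt}

\noindent Purity of the conditional states is not essential to an AVN proof of steering. It is enough that they are all singular, and then their rank fixes the number of settings. The rank of a state also determines which conclusions are guaranteed. Below $n$, there is an AVN proof with $r+1$ settings. Up to $\max(m,n)$, all entangled states are steerable, and up to $m+n-2$, almost all states are. From $m+n-1$ on, entangled states with LHS models have positive measure.

Our converse is incomplete in one case. We have not proved Theorem~2(b) for a rank-deficient separable state with $m,n\ge3$ whose product decompositions all contain two orthogonal vectors on Alice's side. We do not know whether it holds there. The Corollary and Theorem~3 do not depend on this case. We also do not claim that the exponent in the radius $\lambda^4/C$ is optimal.

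\vspace{12pt}\noindent{\bf Methods}\vspace{8pt}

Norms of operators are operator norms, and $\Gamma$ is the partial transposition on Bob's side. For a state of rank $r$, write $\rho=J^\dagger J$ with $J:\mathbb C^m\otimes\mathbb C^n\to\mathbb C^r$, and define $K(a)b=J(a\otimes b)$. The $r\times n$ matrix $K(a)$ is linear in $a$, and
\[
\bra a\rho\ket{a'}=K(a)^\dagger K(a') .
\]
In particular, $\sigma(a)$ and $K(a)$ have the same kernel and rank.

\vspace{8pt}\noindent\emph{Lemma 1:} Let $s<n$, let $U=\{a:\operatorname{rank}K(a)=s\}$, and let $Z\ne0$ be the span of all $\ker K(a)$ with $a\in U$. For almost all $a_1,\dots,a_{s+1}$, the kernels of the $K(a_j)$ span $Z$.

\noindent\emph{Proof:} The zero set of a nonzero polynomial has measure zero, so almost every $a$ lies in $U$. Let $V$ be a proper subspace of $Z$, and choose a nonzero $w\in Z$ orthogonal to $V$. For $a\in U$, the kernel of $K(a)$ is orthogonal to $w$ exactly when appending the row $w^\dagger$ to $K(a)$ does not raise the rank. This means that all minors of order $s+1$ of the enlarged matrix vanish. These minors are polynomials in $a$. They are not all identically zero, since $w$ is not orthogonal to $Z$. Hence $\ker K(a)\not\subseteq V$ for almost every $a$.

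Now draw the $a_j$ independently. The first kernel has dimension $n-s$. Each further kernel almost surely enlarges the span until it equals $Z$. Since $\dim Z\le n$, at most $s$ further steps are needed. $\square$

\vspace{8pt}\noindent\emph{Proof of Theorem 1:} (a) Draw $s+1$ independent Haar-random bases. For each of the finitely many strings $\xi$, the vectors $a_{\xi_x|x}$ are independent and uniformly distributed. By Lemma~1 their kernels almost surely span $Z$. In an LHS model $0\le\tau_\xi\le\sigma(a_{\xi_x|x})$ for every $x$, so $\tau_\xi$ vanishes on $Z$. Then so does $\rho_B=\sum_\xi\tau_\xi$, a contradiction. An invertible filter $F$ replaces $\sigma(a)$ by $\sigma(F^\dagger a)$ and leaves $s$ unchanged.

(b) Take a maximally entangled vector between $\mathbb C^{s+1}$, held by Bob, and the symmetric subspace of $s$ qubits. Give Alice the first qubit and trace out the others. These others are supported on a symmetric subspace of dimension $s$, so $r=s<n=s+1$. Given $s$ POVMs, apply the $x$th one to the $x$th qubit, as in Ref.~\cite{TDS}. By permutation symmetry, Bob's states conditioned on the joint outcomes form an LHS model. The maximal rank of $\sigma(a)$ is at most $r=s$, and by (a) it cannot be smaller.

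(c) We use the filter of Ref.~\cite{SB2}. Choose a unit vector $a_0$ with $\sigma(a_0)>0$. After a filter of Bob, and ignoring normalization, $\sigma(a_0)=\id$. Choose $\delta>0$ such that $\|\sigma(a_0+u)-\id\|\le1/(2L)$ whenever $\|u\|\le\delta$. Alice applies
\[
F=\op{a_0}{a_0}+t(\id-\op{a_0}{a_0}),\qquad t>0 .
\]
Below, $O(t^2)$ is uniform in her POVMs. It suffices to treat nonzero rank-one effects $\op{v_{e|x}}{v_{e|x}}$, for which $\sum_e\|v_{e|x}\|^2=m$. Put $\sigma_{e|x}=\sigma(Fv_{e|x})$ and $p_{e|x}=|\langle a_0|v_{e|x}\rangle|^2$, so that $\sum_ep_{e|x}=1$.

Call an outcome \emph{major} if $t\|v_\perp\|\le\delta|\langle a_0|v\rangle|$, where $v_\perp$ is the part of its vector $v$ orthogonal to $a_0$. For major outcomes, $\|\sigma_{e|x}/p_{e|x}-\id\|\le1/(2L)$. For the other, \emph{minor}, outcomes,
\[
p_{e|x}\le\|Fv_{e|x}\|^2\le t^2(1+\delta^{-2})\|v_{e|x}\|^2 .
\]
Thus the minor $p_{e|x}$ sum to $O(t^2)$, and the minor $\sigma_{e|x}$ sum to an operator $M_x=O(t^2)$. Let $\pi_{e|x}$ be the distribution on the major outcomes proportional to $p_{e|x}$.

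Use each minor $\sigma_{e|x}$ as a hidden state. It answers $e$ for setting $x$, and it answers according to $\pi_{\cdot|x'}$ for each $x'\ne x$. This reproduces all minor outcomes. For the major ones it remains to reproduce
\[
\sigma_{e|x}-\pi_{e|x}\sum_{x'\ne x}M_{x'}=:\pi_{e|x}(B+D_{e|x}),
\qquad B=\rho[F^2]-\sum_xM_x=\id+O(t^2).
\]
Summing over major $e$ gives $\sum_e\pi_{e|x}D_{e|x}=0$. Also $\|D_{e|x}\|\le1/(2L)+O(t^2)$. For strings $\xi$ of major outcomes, put
\[
\tau_\xi=\Big(\prod_x\pi_{\xi_x|x}\Big)\Big(B+\sum_xD_{\xi_x|x}\Big).
\]
These operators have the required marginals, and they are positive for small $t$. $\square$

\vspace{8pt}\noindent\emph{Lemma 2:} Every LHS model obeys Eq.~(\ref{ladder}), while $\rho$ gives $S_L\ge(L-\frac13)c^2/q$.

\noindent\emph{Proof:} Consider a normalized hidden state with $\langle\op bb\rangle=u^2$, $u\ge0$. Then $\langle\op b{b'}+\op{b'}b\rangle\le2u$. Whatever its responses, it contributes at most $\sum_k\max\{0,y_k(2-y_k)\}$, where $y_k=g_ku$. If some term is positive, let $y$ be the largest $y_k$ below $2$. Since $y_{k+1}=2y_k$, the sum is at most
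\[
\sum_{j\ge0}2^{-j}y\,(2-2^{-j}y)=4y-\tfrac43y^2\le3 .
\]
For $\rho$, put $t=2^{-k}$ and use $\rho\ket{a,b}=0$. The $k$th term of $S_L$ equals
\[
\frac{2g_k\big(tc+t^2\operatorname{Re}\bra{a',b'}\rho\ket{a',b}\big)-g_k^2t^2q}{1+t^2}\ \ge\ \frac{c^2}{q}\,(1-4^{-k}).
\]
Summing over $k$ gives the claim. $\square$

\vspace{8pt}
We now construct LHS models. Say that a Hermitian operator $H$ \emph{has a model} if one finite family of hidden states reproduces $H[E_e]$, as in Eq.~(\ref{lhs}), for all POVMs. Separable operators have models. The property is preserved by sums, positive multiples, Bob's filters and $\Gamma$.

The basic step replaces a pure hidden state by several tilted copies and lets the response depend on the tilt. This gives a first-order change at a second-order cost. Tilted hidden states are also used, for a particular family of states, in Ref.~\cite{SB2}.

\vspace{8pt}\noindent\emph{Lemma 3:} Fix $b\in\mathbb C^n$ and $h>0$. There are $4n$ hidden states which, with suitable responses, reproduce every family
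\[
p_e\big(\op bb+4nh^2\id\big)+\op{y_e}b+\op b{y_e},
\]
where $(p_e)$ is a probability distribution, $\sum_ey_e=0$ and $\|y_e\|\le hp_e$.

\noindent\emph{Proof:} Let $g$ run over the $4n$ vectors $\pm\ket k$ and $\pm i\ket k$. Put
\[
\tau_g=\frac1{4n}\op{b+2nhg}{b+2nhg},\qquad p(e|g)=p_e+\frac1h\operatorname{Re}\langle g|y_e\rangle .
\]
The responses are nonnegative and sum to one. In $\sum_gp(e|g)\tau_g$ the terms odd in $g$ cancel. The remaining terms give the claim, because $\sum_g\op gg=4\id$ and $\sum_gg\operatorname{Re}\langle g|y\rangle=2y$. $\square$

\vspace{8pt}\noindent\emph{Lemma 4:} There is a constant $C_0=C_0(m,n)\ge1$ with the following property. For every separable state $\rho_0$ and every operator $G$ with $\|G\|\le1$, there is a Hermitian $R$ with $\|R\|\le C_0\|G\|^{4/3}$ such that $\rho_0+G\rho_0+\rho_0G^\dagger+R$ has a model.

\noindent\emph{Proof:} By convexity we may take $\rho_0=\op{a,b}{a,b}$ with unit vectors $a,b$. Let $\varepsilon=\|G\|>0$ and $h=\varepsilon^{2/3}\le1$. Write $G\ket{a,b}=a\otimes z+\psi$ with $\psi\perp a\otimes\mathbb C^n$, and put $\tilde b=b+z$. Then $\|z\|,\|\psi\|\le\varepsilon$. Up to a Hermitian operator of norm at most $3\varepsilon^2$, the operator $\rho_0+G\rho_0+\rho_0G^\dagger$ equals
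\[
H=\op{a,\tilde b}{a,\tilde b}+\op\psi{a,\tilde b}+\op{a,\tilde b}\psi .
\]
For a POVM $\{E_e\}$ put $p_e=\bra aE_e\ket a$, $w_e=\tr E_e$ and $z_e=(\bra aE_e\otimes\id)\psi$. Then
\[
H[E_e]=p_e\op{\tilde b}{\tilde b}+\op{z_e}{\tilde b}+\op{\tilde b}{z_e},\qquad \sum_ez_e=0,
\]
and $\|z_e\|^2\le\varepsilon^2\bra aE_e^2\ket a\le h^3p_ew_e$.

Lemma~3 does not apply directly, because $\|z_e\|/p_e$ can be large. We therefore split $z_e$ in two. If $\|z_e\|>hp_e$, the last bound gives $\|z_e\|\le h^2w_e$. Let $z'_e=z_e$ for these outcomes and $z'_e=0$ for the others. Put $\zeta=\sum_ez'_e$, so that $\|\zeta\|\le mh^2$, and define
\[
y_e=z_e-z'_e+p_e\zeta,\qquad y'_e=z'_e-p_e\zeta .
\]
Both families sum to zero, and $y_e+y'_e=z_e$. Using $p_e\le w_e$ and $h\le1$,
\[
\|y_e\|\le(m+1)h\,p_e,\qquad \|y'_e/h\|\le m(m+1)h\,\frac{w_e}m .
\]
Apply Lemma~3 to the vector $\tilde b$ with data $(p_e,y_e)$ and parameter $(m+1)h$. Apply it again to the vector $h\tilde b$ with data $(w_e/m,\,y'_e/h)$ and parameter $m(m+1)h$. The two families add up to $(H+R')[E_e]$, where
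\[
R'=h^2\Big[4n(m+1)^2\op aa\otimes\id+\frac1m\,\id\otimes\op{\tilde b}{\tilde b}+4nm(m+1)^2\,\id\otimes\id\Big].
\]
Neither $R'$ nor the hidden states depend on the POVM. Since $\|\tilde b\|\le2$ and $h^2=\varepsilon^{4/3}$, the lemma follows. $\square$

\vspace{8pt}\noindent\emph{Proof of Theorem 2(a):} Let $a\otimes b$ be a null product vector, and complete $a$ and $b$ to orthonormal pairs $a,a'$ and $b,b'$. Since $\rho_0$ is unsteerable, it has $c=0$ in Eq.~(\ref{crit}). Mix it with weight $\varepsilon>0$ of the state $(\ket{a',b}+\ket{a,b'})/\sqrt2$. The vector $a\otimes b$ stays null and $c=\varepsilon/2$, so Lemma~2 applies. $\square$

\vspace{8pt}\noindent\emph{Proof of Theorem 2(b), cases (i) and (ii):} Gurvits and Barnum \cite{GB} proved that $\id+\Delta$ is separable if $\Delta$ is Hermitian with Hilbert-Schmidt norm at most one. It is therefore enough to find $t>0$ and a Hermitian $R$ such that
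\begin{equation}\label{goal}
\rho_0-t\id+R\ \text{ has a model},\qquad \|R\|\le\frac t{2\sqrt{mn}} .
\end{equation}
Indeed, for Hermitian $\Delta$ with $\|\Delta\|\le t/(2\sqrt{mn})$, the operator $t\id-R+\Delta$ is then separable. Adding it gives a model for $\rho_0+\Delta$.

(i) Take $G=-t\rho_0^{-1}/2$ in Lemma~4. Then $\|R\|\le C_0(t/\lambda)^{4/3}$, and Eq.~(\ref{goal}) holds for $t=\lambda^4/(2C_0\sqrt{mn})^3$.

(ii) We first show that every Hermitian operator has the form
\begin{equation}\label{span}
G\rho_0+\rho_0G^\dagger+\big(G'\rho_0^\Gamma+\rho_0^\Gamma G'^\dagger\big)^\Gamma .
\end{equation}
Let a Hermitian $W$ be orthogonal to all such operators. Then $W\rho_0=0$ and $W^\Gamma\rho_0^\Gamma=0$. If $\rho_0$ is a mixture of the vectors $a_i\otimes b_i$, this gives
\[
\bra{\alpha,\beta}W\ket{a_i,b_i}=0,\qquad \bra{\alpha,b_i}W\ket{a_i,\beta}=0\qquad\text{for all }\alpha,\beta,i .
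\]
As $W$ is Hermitian, these conditions are symmetric in the parties, so we may assume $n=2$. They say that the $2\times2$ matrix $\bra\alpha W\ket{a_i}$ is a multiple of $\op{b_i^\perp}{b_i^\perp}$. By Hermiticity, $\bra{a_j}W\ket{a_i}$ is also a multiple of $\op{b_j^\perp}{b_j^\perp}$. It therefore vanishes unless $b_j$ is parallel to $b_i$.

The $a_j$ with $b_j$ not parallel to $b_i$ span $\mathbb C^m$. Otherwise a vector $\alpha$ orthogonal to all of them would give the null product vector $\alpha\otimes b_i^\perp$. So $\bra\alpha W\ket{a_i}=0$ for all $\alpha$ and $i$. The $a_i$ span $\mathbb C^m$, and hence $W=0$.

Now write $-\id$ in the form (\ref{span}). Apply Lemma~4 to $(\rho_0,2tG)$ and to $(\rho_0^\Gamma,2tG')$. Apply $\Gamma$ to the second result, and average the two. This gives a model for $\rho_0-t\id+R$ with $\|R\|=O(t^{4/3})$. So Eq.~(\ref{goal}) holds for small $t$. $\square$

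\vspace{8pt}\noindent\emph{Proof of Theorem 2(b), case (iii):} Bob's marginal is invertible, since there is no null product vector. After a filter of Bob we may write
\[
\rho_0=\sum_{i=1}^N\op{a_i}{a_i}\otimes\op{b_i}{b_i},\qquad\|a_i\|=1,\qquad\sum_i\op{b_i}{b_i}=\id .
\]
By compactness, $\bra{a,b}\rho_0\ket{a,b}\ge\kappa>0$ for all unit $a,b$. Thus $\rho_0[E]\ge\kappa(\tr E)\id$ for every effect $E$.

Let $\Delta$ be Hermitian with $\tr_A\Delta=0$, and let $\{E_e\}$ be a POVM with nonzero effects. Define
\[
p_{ei}=\bra{a_i}E_e\ket{a_i},\qquad T_e=\tfrac12\Delta[E_e]\,\rho_0[E_e]^{-1},\qquad u_i=\sum_ep_{ei}T_eb_i .
\]
With $\ell=\|\Delta\|/(2\kappa)$ we have $\|T_e\|\le\ell$ and $\|u_i\|\le\ell\|b_i\|$. The vectors $p_{ei}T_eb_i$ would produce $\Delta[E_e]$ in Lemma~3, but their sum over $e$ is $u_i$ rather than zero. We correct this by transfers between pairs of hidden states.

Since $\rho_0[E_e]=\sum_ip_{ei}\op{b_i}{b_i}$, we have $\sum_i\op{u_i}{b_i}=\frac12\tr_A\Delta=0$. The anti-Hermitian matrix $\Theta_{ji}=\langle b_j|u_i\rangle-\langle u_j|b_i\rangle$ therefore satisfies
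\[
\sum_j\Theta_{ji}b_j=u_i,\qquad|\Theta_{ji}|\le2\ell\|b_i\|\|b_j\| .
\]
No measurement perfectly distinguishes nonorthogonal states. Precisely, Helstrom's bound \cite{Helstrom} gives
\[
\sum_e\min(p_{ei},p_{ej})\ge\gamma:=\min_{k,l}\Big(1-\sqrt{1-|\langle a_k|a_l\rangle|^2}\Big)>0 .
\]
Put
\[
w_{eij}=\frac{\min(p_{ei},p_{ej})}{\sum_f\min(p_{fi},p_{fj})},\qquad
y_{ei}=p_{ei}T_eb_i-\sum_jw_{eij}\Theta_{ji}b_j .
\]
These vectors have three properties. First, $\sum_ey_{ei}=0$, because $\sum_ew_{eij}=1$. Second,
\[
\sum_i\big(\op{y_{ei}}{b_i}+\op{b_i}{y_{ei}}\big)=\Delta[E_e],
\]
because $w_{eij}$ is symmetric in $i,j$, which makes $\sum_{i,j}w_{eij}\Theta_{ji}\op{b_j}{b_i}$ anti-Hermitian. Third, $w_{eij}\le p_{ei}/\gamma$, $\|b_i\|\le1$ and $\sum_j\|b_j\|^2=n$ give
\[
\|y_{ei}\|\le C_1\|\Delta\|\,p_{ei},\qquad C_1=\frac{1+2n/\gamma}{2\kappa}.
\]
Apply Lemma~3 to each $b_i$ and add the results. With $\Omega=4n\sum_i\op{a_i}{a_i}\otimes\id$, we conclude that $\rho_0+h^2\Omega+\Delta$ has a model whenever $\tr_A\Delta=0$ and $C_1\|\Delta\|\le h$.

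Finally, let $\rho$ be near $\rho_0$, and let $\rho'$ be $\rho$ filtered by $\rho_B^{-1/2}$ on Bob's side. Then $\tr_A\rho'=\id$, and $\rho'\to\rho_0$ as $\rho\to\rho_0$. Put $\nu=4nN$ and $\Delta=(1+\nu h^2)\rho'-\rho_0-h^2\Omega$. Then $\tr_A\Delta=0$ and
\[
\|\Delta\|\le(1+\nu h^2)\|\rho'-\rho_0\|+h^2\|\nu\rho_0-\Omega\| .
\]
Fix $h$ so small that the last term is at most $h/(2C_1)$. For all $\rho$ close enough to $\rho_0$, the first term is also at most $h/(2C_1)$. Then $\rho'$ has a model, and so has $\rho$. $\square$

\vspace{8pt}\noindent\emph{Proof of Theorem 3:} We begin with (c). Take the real vectors
\[
a_j=(1,j,\dots,j^{m-1}),\qquad b_j=(1,j,\dots,j^{n-1}),\qquad j=1,\dots,m+n-1,
\]
familiar from the construction of completely entangled subspaces \cite{Partha}. Let $\rho_0$ be a mixture of all the $a_j\otimes b_j$. By the Vandermonde determinant it has rank $m+n-1<mn$. A nonzero vector is orthogonal to at most $m-1$ of the $a_j$, or to at most $n-1$ of the $b_j$, so there is no null product vector. All overlaps on either side are positive. By Theorem~2, a neighborhood of $\rho_0$ is unsteerable in both directions.

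Choose $0\ne\chi\in\ker\rho_0$ and put $W=(\op\chi\chi)^\Gamma$. Since $\rho_0^\Gamma=\rho_0$, we have $\tr W\rho_0=0$. The Schmidt decomposition of $\chi$ shows that the range of $W$ is a tensor product of two subspaces. It thus contains a product vector, and so $\rho_0W\ne0$. For small $\varepsilon>0$, the operator $\rho_\varepsilon=(\id-\varepsilon W)\rho_0(\id-\varepsilon W)$ has rank $m+n-1$, and
\[
\bra\chi\rho_\varepsilon^\Gamma\ket\chi=-2\varepsilon\tr(W\rho_0W)+O(\varepsilon^2)<0 .
\]
It is therefore entangled \cite{Peres}. Adding a small positive operator on its kernel gives any larger rank. Entanglement is an open condition, which proves (c).

(b) The product vectors form a projective variety of dimension $m+n-2$. This variety meets every linear subspace of codimension at most $m+n-2$ \cite{Harris}. Hence some $a\otimes b$ is orthogonal to the given support. The marginals are invertible, so there are $a'$ and $b'$ for which $a'\otimes b$ and $a\otimes b'$ have nonzero projections onto the support. Then $c$ in Eq.~(\ref{crit}) is a nonzero linear function on the Hermitian operators on that support. Lemma~2 applies wherever $c\ne0$.

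(a) By symmetry let $r\le n$. Suppose that Eq.~(\ref{crit}) never holds, that is,
\begin{equation}\label{none}
K(a)b=0\ \Longrightarrow\ K(a)^\dagger K(a')b=0\quad\text{for all }a' .
\end{equation}
We show that $\rho$ is separable. Let $K(a_0)$ have maximal rank, and let $K(a_0)b=0$. Each $K(a')b$ lies in the range of $K(a_0)$, since otherwise $K(a_0+ta')$ would have larger rank for small $t\ne0$. By Eq.~(\ref{none}) it is also orthogonal to that range. So $K(a')b=0$ for all $a'$, and $\rho_B>0$ forces $b=0$. Thus $r=n$. A filter of Bob, which preserves Eq.~(\ref{none}), makes $K(a_0)=\id$.

If $K(a)b=\mu b$, apply Eq.~(\ref{none}) to $a-\mu a_0$ with $a'=a_0$. This gives $K(a)^\dagger b=\bar\mu b$. The orthogonal complement of any eigenvector of $K(a)$ is therefore invariant, and by induction $K(a)$ is normal. Normality of $K(a)+zK(a')$ for all complex $z$ gives $[K(a),K(a')^\dagger]=0$. As in the separability proof of Ref.~\cite{HLVC}, the matrices then have a common orthonormal eigenbasis, so that $K(a)=\sum_k\langle\alpha_k|a\rangle\op kk$ for some vectors $\alpha_k$. Hence the filtered state is $\sum_k\op{\alpha_k}{\alpha_k}\otimes\op kk$, which is separable.

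For sharpness let $m\le n$. Take a two-qubit state of rank three from (c), on levels $1$ and $2$ of each party. Mix it with the product states $\ket{k,k}$ for $3\le k\le m$ and $\ket{1,k}$ for $m<k\le n$. The mixture has local ranks $m,n$ and rank $n+1$, and it is unsteerable in both directions. It is entangled, because Bob's projection onto levels $1,2$ recovers the two-qubit state. $\square$

\begin{thebibliography}{99}
\bibitem{EPR} A. Einstein, B. Podolsky, and N. Rosen, Phys. Rev. \textbf{47}, 777 (1935).
\bibitem{Sch} E. Schr\"odinger, Proc. Cambridge Philos. Soc. \textbf{31}, 555 (1935).
\bibitem{WJD} H. M. Wiseman, S. J. Jones, and A. C. Doherty, Phys. Rev. Lett. \textbf{98}, 140402 (2007).
\bibitem{Werner} R. F. Werner, Phys. Rev. A \textbf{40}, 4277 (1989).
\bibitem{Barrett} J. Barrett, Phys. Rev. A \textbf{65}, 042302 (2002).
\bibitem{Quintino} M. T. Quintino et al., Phys. Rev. A \textbf{92}, 032107 (2015).
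\bibitem{Chen} J.-L. Chen, X.-J. Ye, C. Wu, H.-Y. Su, A. Cabello, L. C. Kwek, and C. H. Oh, All-versus-nothing proof of Einstein-Podolsky-Rosen steering, Sci. Rep. \textbf{3}, 2143 (2013).
\bibitem{Sharp} J.-L. Chen, H.-Y. Su, Z.-P. Xu, and A. K. Pati, Sharp contradiction for local-hidden-state model in quantum steering, arXiv:1507.02142.
\bibitem{NL} H. C. Nguyen and K. Luoma, On the pure state outcomes of Einstein-Podolsky-Rosen steering, arXiv:1612.07607.
\bibitem{Liu} Z.-J. Liu, X.-Y. Fan, J. Zhou, M. Xie, and J.-L. Chen, Generalized Einstein-Podolsky-Rosen steering paradox, arXiv:2405.03100.
\bibitem{SB1} Q.-C. Song and J. Bae, One pure steered state implies Einstein-Podolsky-Rosen steering for two-qubit entangled states, arXiv:2605.18243.
\bibitem{ZC1} Y.-X. Zhang and J.-L. Chen, Boundary geometry turns entanglement into steering, arXiv:2605.21245.
\bibitem{ZC2} Y.-X. Zhang and J.-L. Chen, Every rank-2 bipartite entangled state is projectively steerable, arXiv:2606.08189.
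\bibitem{ZC3} Y.-X. Zhang and J.-L. Chen, When entanglement implies two-way EPR steering: A sharp rank theorem, Research Square rs-11439280/v1 (2026), as cited in Ref.~\cite{SB2}.
\bibitem{SB2} Q.-C. Song and J. Bae, Direction of one-way quantum steering, arXiv:2612.48390.
\bibitem{NNG} H. C. Nguyen, H.-V. Nguyen, and O. G\"uhne, Phys. Rev. Lett. \textbf{122}, 240401 (2019).
\bibitem{ZC4} Y.-X. Zhang and J.-L. Chen, Critical properties of EPR steering, arXiv:2611.09321.
\bibitem{Almeida} M. L. Almeida, S. Pironio, J. Barrett, G. T\'oth, and A. Ac\'in, Phys. Rev. Lett. \textbf{99}, 040403 (2007).
\bibitem{TDS} B. M. Terhal, A. C. Doherty, and D. Schwab, Phys. Rev. Lett. \textbf{90}, 157903 (2003).
\bibitem{GB} L. Gurvits and H. Barnum, Phys. Rev. A \textbf{66}, 062311 (2002).
\bibitem{Helstrom} C. W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic Press, 1976).
\bibitem{Partha} K. R. Parthasarathy, Proc. Indian Acad. Sci. (Math. Sci.) \textbf{114}, 365 (2004).
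\bibitem{Peres} A. Peres, Phys. Rev. Lett. \textbf{77}, 1413 (1996).
\bibitem{Harris} J. Harris, \emph{Algebraic Geometry: A First Course} (Springer, 1992).
\bibitem{HLVC} P. Horodecki, M. Lewenstein, G. Vidal, and I. Cirac, Phys. Rev. A \textbf{62}, 032310 (2000).
\end{thebibliography}

\end{document}
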